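# On the image of the monodromy map and the Poisson maps of the space of Stokes matrices

Claude

*Autonomous unpublished manuscript*

**Abstract:** Ugaglia proved that the map sending a skewsymmetric matrix $V$ to the Stokes matrix of the operator $\frac{d}{dz}-U-\frac Vz$ is Poisson for a quadratic, braid invariant bracket. We prove that this map is surjective for every $U$ with distinct eigenvalues, and we prove the same for every semisimple Lie algebra. For diagonalizable monodromy we find the optimal bound on the spectrum of a preimage. We also determine the polynomial automorphisms preserving two particular Casimir functions. From this we deduce that, for $n\ge3$, $n\neq4$, every nonconstant polynomial Poisson map of the space of $n\times n$ Stokes matrices to itself is invertible, and is a braid up to signs.

## 0. Introduction

The Stokes matrix $S$ of the operator
$$\Lambda(z)=\frac d{dz}-U-\frac Vz,\qquad U=\mathrm{diag}(u_1,\dots,u_n),\quad u_i\ne u_j,\quad V\in\mathfrak{so}(n),$$
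gives local moduli for semisimple Frobenius manifolds [D]. It belongs to the space $\mathcal S$ of upper triangular matrices with unit diagonal. Ugaglia [U, Theorem 3.2] showed that the monodromy map $V\mapsto S$ is Poisson for an explicit quadratic bracket on $\mathcal S$. She also showed that the eigenvalues of $S^{-1}S^T$ are Casimirs and that the braid group preserves the bracket.

The same bracket occurs in work of Nelson and Regge (see [MR]). Boalch [Bo1] derived it from the dual Poisson Lie group of $GL_n$, and other groups were treated in [Bo2, X]. Bondal [Bn] constructed its symplectic groupoid. For quantizations see [MR, Xu].

These results do not say which Stokes matrices actually occur. The inverse problem is solvable for $S$ close to $1$ [D], and on a real form [Bo1]. Solvability at one $U$ implies solvability at generic $U$ (see [C]). If $V$ is allowed to be any matrix, the monodromy map is not surjective, already for $n=2$ [JLP, Bo1]. Bolibruch [Bl] proved that irreducible data always come from some matrix $V$, but his $V$ need not be skewsymmetric.

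In this paper we strengthen Ugaglia's theorem as follows (see Theorem 3.4).

* The monodromy map $\mathfrak{so}(n)\to\mathcal S$ is **surjective for every $U$**. So is its analogue for every semisimple Lie algebra.
* If $S^{-1}S^T$ is diagonalizable, $S$ has a preimage whose eigenvalues have real parts majorized by $(\frac{n-1}2,\frac{n-3}2,\dots,-\frac{n-1}2)$. This bound is optimal for every $U$.
* A polynomial automorphism of $\mathcal S$ preserving just the two Casimirs $\det(S+S^T)$ and $\mathrm{Tr}\,S^{-1}S^T$ is a braid, up to signs and a reversal of the indices.
* For $n\ne4$, every nonconstant polynomial Poisson map $\mathcal S\to\mathcal S$ is a braid up to signs. Neither invertibility nor dominance is assumed.

Two examples show that the spectral bound fails without diagonalizability, and that $n=4$ is a true exception. We do not determine the optimal spectral bound for nondiagonalizable monodromy.

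For surjectivity we use Bolibruch's idea of moving the exponents far apart. The spectral bound follows the idea of M. Saito's solution of the Birkhoff problem (for both see [Sa, Ch. IV]). Our contribution is to make these constructions respect the symmetry.

For $n=3$ the third statement is Horowitz's theorem on the Markov polynomial [H], which was extended in other directions in [HTZ, CV]. Valuations were applied to automorphisms of $SL_2$ character varieties in [MS]. That the full set of Casimirs essentially determines the bracket was shown in [OR]. Our reduction of degrees is modelled on the cancellation arguments of Nielsen and Artin.

Section 1 treats the inverse monodromy problem. Section 2 studies maps preserving the two Casimirs. In Section 3 we analyse Poisson maps near the zeros of the bracket and prove the main theorem.

### 0.1 Basic notations

Throughout, $n\ge3$ and $s_{ji}=s_{ij}$. Up to a constant factor, the bracket is
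$$\begin{gathered}\{s_{ij},s_{ik}\}=2s_{jk}-s_{ij}s_{ik},\quad \{s_{ik},s_{jk}\}=2s_{ij}-s_{ik}s_{jk},\quad \{s_{jk},s_{ij}\}=2s_{ik}-s_{ij}s_{jk},\\ \{s_{ij},s_{kl}\}=\{s_{il},s_{jk}\}=0,\qquad \{s_{ik},s_{jl}\}=2(s_{ij}s_{kl}-s_{il}s_{jk}),\end{gathered}\tag{0.1}$$
where $i<j<k$ in the first line and $i<j<k<l$ in the second.

We take the following facts from [U, Bo1]. The map $V\mapsto S(V)$ is holomorphic, $S(0)=1$, and the map is Poisson for a nonzero multiple of the linear bracket on $\mathfrak{so}(n)$. The matrices $S^{-1}S^T$ and $e^{2\pi iV}$ have the same characteristic polynomial, and its coefficients are Casimirs.

Put $Q=S+S^T$. We shall use the Casimirs $\Delta=\det Q$ and $\tau=\mathrm{Tr}\,S^{-1}S^T$. Expanding $S^{-1}$ in powers of $S-1$ gives
$$\tau=n-\sum_{k\ge2}(-1)^k\sum_{i_1<\dots<i_k}s_{i_1i_2}s_{i_2i_3}\cdots s_{i_ki_1}.\tag{0.2}$$

Regard $Q$ as the Gram matrix of vectors $f_1,\dots,f_n$, and write $r_fx=x-(x,f)f$. The generator $\sigma_i$ of the braid group and its inverse replace the pair $f_i,f_{i+1}$ by
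$$r_{f_i}f_{i+1},\ f_i\qquad\text{and}\qquad f_{i+1},\ r_{f_{i+1}}f_i,$$
respectively. Let $\Gamma$ be the group of transformations of $\mathcal S$ generated by the $\sigma_i$ and the sign changes $f_i\mapsto\pm f_i$. It preserves (0.1).

The group $\Gamma$ contains the cyclic shift of the indices. Indeed, applying $\sigma_1,\dots,\sigma_{n-1}$ in turn gives the Gram matrix of $f_2,\dots,f_n,-f_1$. The reversal $i\mapsto n+1-i$ changes the sign of (0.1). Together with $\Gamma$ it generates a group $\Gamma^\pm$, which preserves $\Delta$, $\tau$ and the finite set
$$P=\{S:\operatorname{rank}Q=1\}=\{s_{ij}=2\varepsilon_i\varepsilon_j:\ \varepsilon_i=\pm1\}.$$
The $\varepsilon_i\varepsilon_j$, $i<j$, are distinct nontrivial characters of $\{\pm1\}^n$. So, in the coordinates $s_{ij}$, the set $P$ spans the whole space and has barycentre $0$.

## 1. The image of the monodromy map

### 1.1 Stokes matrices and their symmetry

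Let $\mathfrak g$ be a complex semisimple Lie algebra with Cartan subalgebra $\mathfrak t$. Let $\theta$ be an involution of $\mathfrak g$ equal to $-1$ on $\mathfrak t$, and let $\mathfrak k$ be its fixed subalgebra. The operator $\Lambda$ corresponds to $\mathfrak g=\mathfrak{sl}(n)$ and $\theta X=-X^T$, since the scalar part of $U$ does not affect $S$.

Let $G$ be the identity component of $\operatorname{Aut}\mathfrak g$. Products are taken in $\operatorname{Aut}\mathfrak g$, and elements of $\mathfrak g$ act by $\operatorname{ad}$. We write $W$ for the Weyl group, $\rho$ for the half sum of the positive coroots, and $h-1$ for the largest height of a root. Real parts in a Cartan subalgebra refer to the real span of the coroots.

Fix a regular $U\in\mathfrak t$. Fix opposite rays $l_+,l_-$, of arguments $\psi$ and $\psi-\pi$, on which $\operatorname{Re}z\beta(U)\ne0$ for all roots $\beta$. Let $\Pi_R$ be the sector $\psi-\pi-\epsilon<\arg z<\psi+\epsilon$, with $\epsilon$ small, and let $\Pi_L=-\Pi_R$. Let $\mathcal S_\pm\subset G$ be the unipotent group whose roots satisfy $\operatorname{Re}z\beta(U)<0$ on $l_\pm$.

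Consider a system $dY/dz=A(z)Y$, where $A$ is $\mathfrak g$-valued, holomorphic near $\infty$, and $A(\infty)=U$. A $G$-valued solution on a sector is *normalized* if $Ye^{-zU}\to1$ at infinity.

**Theorem 1.1** ([BJL], [Bo2]): *Suppose that the coefficient of $1/z$ in $A$ has no component in $\mathfrak t$. Then there are unique normalized solutions $Y_R,Y_L$ on $\Pi_R,\Pi_L$. Near $l_\pm$ they satisfy $Y_L=Y_RS_\pm$, with $S_\pm\in\mathcal S_\pm$. Every pair $(S_+,S_-)$ arises from some such $A$.*

If $A=U+V/z$ with $V\in\mathfrak k$, uniqueness gives $Y_L(z)=\theta Y_R(-z)\theta$. Hence
$$S_+=S,\qquad S_-=\theta S^{-1}\theta\tag{1.1}$$
for some $S=S(V)$. This defines the monodromy map $\mathfrak k\to\mathcal S_+$. We call $S$ *irreducible* if it lies in no proper Levi subgroup containing $\exp\mathfrak t$.

**Lemma 1.2:** *Suppose that a system has normalized solutions with Stokes matrices (1.1), and that $A$ takes values in a proper parabolic subalgebra $\mathfrak p$. Then $S$ is not irreducible.*

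**Proof:** The subspace $\mathfrak p_R=Y_R(z)^{-1}\mathfrak p$ is constant, and $e^{zU}\mathfrak p_R\to\mathfrak p$ in $\Pi_R$. Decompose the Plücker vector of $\mathfrak p_R$ into eigenvectors of $U$. Along two generic opposite rays of $\Pi_R$, the limits are given by the two extreme components. The limits agree, so there is only one component.

Thus $\mathfrak p_R=\mathfrak p$, and $U$ normalizes $\mathfrak p$. Therefore $U\in\mathfrak p$, and $\mathfrak t\subset\mathfrak p$ because $U$ is regular. In the same way $Y_L^{-1}\mathfrak p=\mathfrak p$, so both $S_\pm$ preserve $\mathfrak p$. By (1.1), $S$ preserves $\mathfrak p$ and the opposite parabolic $\theta\mathfrak p$. Hence it lies in their common Levi subgroup. Q.E.D.

### 1.2 Solution of the inverse problem

Given $S\in\mathcal S_+$, take a system with Stokes matrices (1.1). Define
$$J(z)=Y_L(z)\,\theta\,Y_R(-z)^{-1}\ \text{ on }\Pi_L,\qquad J(z)=Y_R(z)\,\theta\,Y_L(-z)^{-1}\ \text{ on }\Pi_R.$$
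The two formulae agree near $l_\pm$ by (1.1), and both tend to $\theta$. So $J$ is holomorphic at $\infty$, with $J(\infty)=\theta$ and $J(z)J(-z)=1$.

Put $m=S\theta$, and let $Y$ be the analytic continuation of $Y_R$. Then
$$J(z)Y(e^{-\pi i}z)=Y(z)\,m,\qquad Y(e^{-2\pi i}z)=Y(z)\,m^2.\tag{1.2}$$

By [St, §7], $m$ preserves a Borel subalgebra $\mathfrak b$, and its semisimple part $m_s$ preserves a Cartan subalgebra $\mathfrak h\subset\mathfrak b$. Until the end of Proposition 1.3, roots and positivity refer to $(\mathfrak b,\mathfrak h)$. Write
$$m=m_se^{-\pi iR},\qquad R\in[\mathfrak b,\mathfrak b],\quad m_sR=R.$$
The monodromy $m^2$ is semisimple exactly when $R=0$.

Since $m_s^2\in G$, we have $m_s=e^\xi\vartheta$, where $\xi\in\mathfrak h$ and $\vartheta$ is a diagram automorphism with $\vartheta^2=1$. Then $m_s^2=e^{\xi+\vartheta\xi}$. So there is $\lambda\in\mathfrak h$ with
$$\vartheta\lambda=\lambda,\qquad e^{-2\pi i\lambda}=m_s^2.\tag{1.3}$$
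We may add to $\lambda$ any $\vartheta$-fixed coweight. The roots occurring in $R$ take integer values on $\lambda$. The function $Z_\lambda=z^\lambda z^R$ satisfies
$$Z_\lambda(z)\,m\,Z_\lambda(e^{-\pi i}z)^{-1}=m_se^{\pi i\lambda},\qquad Z_\lambda(e^{-2\pi i}z)=Z_\lambda(z)\,m^2.\tag{1.4}$$

We use the Birkhoff factorization in the following form [PS, §8.6]. Let $F$ be a holomorphic $G$-valued function near a circle centred at $0$, and let $B'\supset\exp\mathfrak h$ be a Borel subgroup. There is a unique coweight $\nu$ such that
$$F=F_-z^\nu F_+,\qquad F_+(0)\in B'.\tag{1.5}$$
For this $\nu$ there is also a factorization
$$F=\Phi_-\Phi_+z^\nu,\qquad\Phi_-(\infty)=1.\tag{1.6}$$
Here factors marked $+$ are $G$-valued and holomorphic inside the circle. Factors marked $-$ are so outside it, including at $\infty$. Formula (1.6) says that each Birkhoff stratum lies in the corresponding translate of the open stratum.

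**Proposition 1.3:** *Let $S$ be irreducible, and let $x\in\mathfrak h$ be real and $\vartheta$-fixed. If $R\neq0$, suppose that $\beta(x)\ge h$ for all positive roots $\beta$. Then $S=S(V)$ for some $V\in\mathfrak k$ conjugate to an element $\mu\in\mathfrak h$. Moreover,*
$$0\le\alpha(\operatorname{Re}\mu-x)\le1\tag{1.7}$$
*for all $\alpha$ in some system of simple roots.*

**Proof:** *1. Choice of $\lambda$.* Among the solutions of (1.3), take one for which $y=\operatorname{Re}\lambda-x$ is shortest. We claim that $|\beta(y)|\le1$ for every root $\beta$.

If $\vartheta\beta=\beta$, compare $y$ with $y\pm\beta^\vee$. Otherwise $\beta-\vartheta\beta$ has height zero and is not a root, so $(\beta,\vartheta\beta)\le0$. Comparing $y$ with $y\pm(\beta^\vee+\vartheta\beta^\vee)$ then gives $4|(y,\beta^\vee)|\le2(\beta^\vee,\beta^\vee)$, which is the claim.

Let $\mathfrak b'$ be the Borel subalgebra whose roots are those with $\beta(y)<0$ and the positive ones with $\beta(y)=0$. It is $\vartheta$-stable.

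*2. Factorization.* By (1.2) and (1.4), the function $F=YZ_\lambda^{-1}$ is single valued for large $|z|$, and
$$F(z)=J(z)F(-z)t^{-1},\qquad t=m_se^{\pi i\lambda}.$$
Factor it as in (1.5) on a large circle. The last identity gives another factorization of the same kind:
$$F(z)=\bigl[J(z)F_-(-z)e^{\pi i\nu}t^{-1}\bigr]\,z^{\vartheta\nu}\,\bigl[tF_+(-z)t^{-1}\bigr].$$
By uniqueness, $\vartheta\nu=\nu$. Hence $\mu=\lambda+\nu$ also satisfies (1.3).

*3. The estimate.* Consider $F_-^{-1}Y=z^\nu F_+Z_\lambda$. It solves a system whose coefficient $A_1$ is holomorphic on the Riemann sphere except at $0$. Near $0$,
$$A_1=\frac{\nu+z^\nu C(z)}z,\qquad C=z\frac{dF_+}{dz}F_+^{-1}+F_+(\lambda+z^\lambda R).$$
If $R\ne0$, then $\operatorname{Re}\beta(\lambda)\ge h-1>0$ for positive $\beta$. So $z^\lambda R$ is a polynomial vanishing at $0$. In all cases, $C$ is holomorphic at $0$ and $C(0)\in\mathfrak b'$.

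Put $w=\nu+y=\operatorname{Re}\mu-x$, and let $\beta$ be a root with $\beta(w)>1$. If $\beta$ is a root of $\mathfrak b'$, then $\beta(\nu)\ge2$. If it is not, then $\beta(\nu)\ge1$ and $C_\beta(0)=0$. In both cases the component $z^{\beta(\nu)-1}C_\beta$ of $A_1$ vanishes at $0$. By Liouville's theorem it vanishes identically.

Choose simple roots for which $w$ is dominant. If one of them had $\alpha(w)>1$, then $A_1$ would take values in a proper parabolic subalgebra. This contradicts Lemma 1.2, applied to the normalized solutions $F_-(\infty)F_-^{-1}Y_{R,L}$. So (1.7) holds, and $|\beta(w)|\le h-1$ for all roots.

*4. The operator.* Using (1.6), put
$$\widetilde Y=\Phi_-^{-1}Y=\Phi_+Z_\mu.$$
If $R\ne0$, then $\operatorname{Re}\beta(\mu)\ge1$ for positive $\beta$, so $z^\mu R$ vanishes at $0$. Thus the coefficient of the system solved by $\widetilde Y$ has at most a simple pole at $0$, with residue $V=\Phi_+(0)\mu$. It is holomorphic elsewhere and equals $U$ at $\infty$, so it is $U+V/z$. The Stokes matrices are still (1.1).

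It remains to show that $V\in\mathfrak k$. By (1.2) and (1.4),
$$\widetilde Y(z)\,m\,\widetilde Y(e^{-\pi i}z)^{-1}=\Phi_-(z)^{-1}J(z)\Phi_-(-z)=\Phi_+(z)\,m_se^{\pi i\mu}\,\Phi_+(-z)^{-1}.$$
This function is holomorphic on the whole sphere, so it equals its value $\theta$ at $\infty$. Hence $\theta\widetilde Y(e^{-\pi i}z)$ solves the same system as $\widetilde Y$, which means $\theta V=V$. Q.E.D.

**Corollary 1.4:** *Every $S\in\mathcal S_+$ equals $S(V)$ for a semisimple $V\in\mathfrak k$. If the monodromy is semisimple, $V$ can be chosen conjugate to an element $\mu$ with $\operatorname{Re}\mu\in\operatorname{conv}(W\rho)$.*

**Proof:** Suppose first that $S$ is irreducible. Take $x=h\rho$ if $R\neq0$, and $x=0$ if $R=0$. In the second case, (1.7) says that $\operatorname{Re}\mu$ and $\rho-\operatorname{Re}\mu$ are dominant for a suitable choice of positive roots. So $\operatorname{Re}\mu\in\operatorname{conv}(W\rho)$.

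In general, take a minimal Levi subgroup containing $S$ and $\exp\mathfrak t$, with Lie algebra $\mathfrak l$. If $\mathfrak l=\mathfrak t$, then $S=1$ and $V=0$ works. Otherwise $\theta$ preserves $[\mathfrak l,\mathfrak l]$, and $S$ is irreducible for this algebra. The component of $U$ in the centre of $\mathfrak l$ does not affect the Stokes matrices of elements $V\in[\mathfrak l,\mathfrak l]$, so the first case applies. Finally,
$$\operatorname{conv}(W\rho)=\sum_{\beta>0}[-\tfrac12,\tfrac12]\,\beta^\vee$$
contains the corresponding polytope of $[\mathfrak l,\mathfrak l]$. Q.E.D.

### 1.3 A lower bound for the spectrum

**Proposition 1.5:** *For every regular $U$ there is an $S$ with semisimple monodromy and the following property. If $S(\widehat V)=S$ and the semisimple part of $\widehat V$ is conjugate to $\mu$, then $\rho\in\operatorname{conv}(W\operatorname{Re}\mu)$.*

**Proof:** By the section theorem of Kostant and Rallis [KR], there is a principal $\mathfrak{sl}_2$-triple $(e,2\rho,f)$ with $\rho\in\mathfrak k$ and $U\in e+\ker\operatorname{ad}f$. Take $V=(1+i)\rho$ and $S=S(V)$. No eigenvalue of $\operatorname{ad}V$ is a nonzero integer, so the monodromy is semisimple.

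Write $Y_R=z^\rho X$. Then $X$ solves a system with coefficient $(e+i\rho)/z+O(1)$ at $0$. Its residue is conjugate to $i\rho$, so $X^{\pm1}$ stay bounded as $z\to0$ along a ray.

If $S(\widehat V)=S$, then $g=\widehat Y_RY_R^{-1}=\widehat Y_LY_L^{-1}$ is a polynomial in $1/z$ with $g(\infty)=1$. Take an irreducible representation of $G$ with highest weight $\omega$ and lowest weight vector $v$. Let $a$ be the least real part of an eigenvalue of $\widehat V$ in it. Along the ray, for every $\delta>0$,
$$gv=z^{\omega(\rho)}\widehat Y_RX^{-1}v=O\bigl(|z|^{\omega(\rho)+a-\delta}\bigr).$$
A nonzero polynomial in $1/z$ cannot tend to $0$ as $z\to0$. Therefore $-a\ge\omega(\rho)$. This holds for all $\omega$, so $\rho\in\operatorname{conv}(-W\operatorname{Re}\mu)$. The statement follows because $-\rho\in W\rho$. Q.E.D.

## 2. Maps preserving two Casimir functions

We return to $n\times n$ matrices. This section proves the following.

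**Proposition 2.1:** *Let $\varphi:\mathcal S\to\mathcal S$ be a polynomial map with $\Delta\circ\varphi=\Delta$, $\tau\circ\varphi=\tau$ and $\varphi(P)\subset P$. Then $\varphi\in\Gamma^\pm$.*

In this section a prime denotes composition with $\varphi$, and $K=\mathbb C(s_{ij})$.

### 2.1 The determinant

Let $\Sigma=\{v\in\mathbb C^{n-1}:v\cdot v=2\}$. Taking Gram matrices maps $\Sigma^n$ onto the hypersurface $\Delta=0$. Let $\Delta_1$ be the leading principal minor of $Q$ of size $n-1$.

**Lemma 2.2:** *The order of vanishing of $\Delta$ at any point equals the corank of $Q$, and $\Delta$ is irreducible. At a point of $P$, the map $\varphi$ is a local isomorphism, and $\Delta_1'$ vanishes to order $n-2$ with an irreducible lowest order term.*

**Proof:** On the space of all symmetric matrices, the determinant vanishes to order equal to the corank. Near $Q$ this space is parametrized by the products $DQD$, with $D$ diagonal and $S$ varying in $\mathcal S$. This gives the first assertion. The zero set of $\Delta$ is the image of the irreducible variety $\Sigma^n$ and has points of corank one. So $\Delta$ is irreducible.

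The entries of the symmetric matrix
$$M=\bigl(Q_{ij}-\tfrac12Q_{1i}Q_{1j}\bigr)_{2\le i,j\le n}$$
are local coordinates centred at any point of $P$, and $\Delta=2\det M$. Hence the linear part $L$ of $\varphi$ in these coordinates satisfies $\det L(M)=\det M$. If $L(M_0)=0$, then $\det(M+M_0)=\det M$. So $M_0$ has corank $n-1$, that is, $M_0=0$. Thus $L$ is invertible. The lowest order term of $\Delta_1'$ is twice a principal minor of $L(M)$ of size $n-2$, and this is irreducible. Q.E.D.

**Lemma 2.3:** *For $n\ge4$, the matrices $Q$ and $Q'$ are congruent over $K$.*

**Proof:** The quadric $\Sigma$ retracts onto a sphere of dimension $n-2\geq2$. The tuples that do not span $\mathbb C^{n-1}$ form a subset of $\Sigma^n$ of dimension at most $(n-2)+n(n-3)$, hence of codimension at least two. So its complement $\Omega$ is simply connected.

On $\Omega$, the matrix $Q$ has corank one. So does $Q'$, by Lemma 2.2 and $\Delta'=\Delta$. The equation $\operatorname{adj}Q'=k'k'^T$ for a vector $k'$ therefore defines an unramified double cover of $\Omega$, which must be trivial. We obtain a regular map $k':\Omega\to\mathbb C^n$, unique up to sign, and it extends to $\Sigma^n$. The group $O(n-1)$ multiplies $k'$ by a character, either $1$ or $\det$.

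Suppose the character is $1$. By the first fundamental theorem of invariant theory, $k_n'$ is then a polynomial $p$ in the $s_{ij}$, and $p^2\equiv\Delta_1'\pmod\Delta$. At a point of $P$, $\Delta$ has order $n-1$. So the lowest order term of $\Delta_1'$ would be a square, contrary to Lemma 2.2.

The character is therefore $\det$. The same holds for the vector $k$ built from $Q$. Hence $k_nk_n'$ is invariant, and
$$\Delta_1\Delta_1'\ \text{ is a nonzero square modulo }\Delta.\tag{2.1}$$

Consider the class $[Q]-[Q']$ in the Witt group of $K$. At a prime polynomial other than $\Delta$, both forms are unimodular and their second residues vanish. At $\Delta$ the second residues are $\langle\Delta_1\rangle$ and $\langle\Delta_1'\rangle$, which agree by (2.1).

By Milnor's exact sequence [L, Ch. IX, §3], applied to one variable at a time, a class with no residues comes from the Witt group $\mathbb Z/2$ of $\mathbb C$. Our class has even dimension, so it is zero. Witt cancellation completes the proof. Q.E.D.

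### 2.2 Unit vectors

Adjoin new variables $s_{01},\dots,s_{0n}$ to $K$, obtaining a field $\widetilde K$. On $\widetilde K^{n+1}$, with basis $e_0,\dots,e_n$, put $(e_i,e_i)=2$ and $(e_i,e_j)=s_{ij}$. Call $f$ a *unit vector* if $(f,f)=2$.

The degree of a rational function is the degree of its numerator minus that of its denominator. The degree of a vector is the largest degree of its coordinates. We write $o(1)$ for a function of negative degree.

**Lemma 2.4:** *Let $f$ be a unit vector. The unit vectors $g$ with $\deg(g,f)>0$ can be divided into two classes, the sides of $f$, so that*
$$\frac{(g_1,g_2)}{(g_1,f)(f,g_2)}=\begin{cases}o(1)&\text{if }g_1,g_2\text{ are on the same side},\\1+o(1)&\text{otherwise.}\end{cases}\tag{2.2}$$

**Proof:** For $y$ in the span of $e_1,\dots,e_n$, put $\ell(y)=\frac12\sum s_{0i}y_i$. We first show that
$$\ell(y)=0\quad\text{and}\quad\sum_{1\le i<j}s_{ij}y_iy_j=0\qquad\text{imply}\qquad y=0.\tag{2.3}$$
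Eliminating $y_1$ gives $\sum_{i\ge2}a_iy_i^2+\sum_{2\le i<j}t_{ij}y_iy_j=0$, where
$$a_i=-\frac{s_{0i}s_{1i}}{s_{01}},\qquad t_{ij}=s_{ij}-\frac{s_{0i}s_{1j}+s_{0j}s_{1i}}{s_{01}}.$$
The $s_{0i},a_i,t_{ij}$ are independent generators of $\widetilde K$. A nonzero solution may be taken polynomial in them. Its part of lowest order in the $t_{ij}$ is a nonzero solution of $\sum a_iy_i^2=0$. This is impossible, because the leading monomials of the nonzero summands have exponents of different parities.

By Witt's theorem we may assume $f=e_0$. Write
$$g=\tfrac12(g,f)\bigl(e_0+y-\ell(y)e_0\bigr),$$
with $y$ as above. The left hand side of (2.2) then equals
$$\tfrac14\bigl(2+(y^{(1)},y^{(2)})-2\ell(y^{(1)})\ell(y^{(2)})\bigr),\tag{2.4}$$
where $y^{(1)},y^{(2)}$ correspond to $g_1,g_2$. Taking $g_1=g_2=g$ gives
$$(y,y)-2\ell(y)^2=-2+o(1).$$

Let $d=\deg y$, and let $\bar y$ be the homogeneous part of $y$ of degree $d$. If $\ell(\bar y)=0$, then by (2.3) the left hand side has the odd degree $2d+1$, a contradiction. So it has degree $2d+2$, and $d=-1$.

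Consequently $(y^{(1)},y^{(2)})=o(1)$ and $\ell(y)=\pm1+o(1)$. Define the side of $g$ by this sign. Then (2.4) gives (2.2). Q.E.D.

**Remark:** This lemma is a coordinate form of the Bruhat–Tits tree of an orthogonal group of Witt index one.

### 2.3 Reduction of the degree

**Proof of Proposition 2.1:** We may replace $\varphi$ by $\gamma\circ\varphi$ for any $\gamma\in\Gamma^\pm$. All these maps are dominant by Lemma 2.2, so the degrees $p_{ij}=\deg s'_{ij}$ are always positive. We first reduce to an affine map.

*1. The case $n=3$.* Minimize $p_{12}+p_{13}+p_{23}$. Permute the indices so that the degrees $a,b,c$ of $x=s_{12}'$, $y=s_{13}'$, $z=s_{23}'$ satisfy $a\le b\le c$. By (0.2), the polynomial $x^2+y^2+z^2-xyz$ has degree $3$.

If $c>a+b$, its degree would be $2c$, which is even. If $c=a+b$, then $\deg z(z-xy)<2c$, so the move $\sigma_1:(x,y,z)\mapsto(-x,z-xy,y)$ would lower the sum. Hence $c<a+b$, and then $a+b+c=3$. So $\varphi$ is affine.

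*2. The case $n\ge4$.* By Lemma 2.3, $Q'$ is the Gram matrix of unit vectors $f_1,\dots,f_n$ in the $K$-span of $e_1,\dots,e_n$. Such a vector has nonnegative degree, since $0=\deg(f,f)\le2\deg f+1$. Therefore
$$d_i=\deg(e_0,f_i)=1+\deg f_i$$
is positive. Apply braid moves and cyclic shifts to the $f_i$ so as to minimize $\sum d_i$. We read the indices $1,\dots,n$ cyclically.

For $j=i\pm1$, the vectors $e_0$ and $f_j$ lie on the same side of $f_i$. Otherwise, by (2.2),
$$(e_0,r_{f_i}f_j)=(e_0,f_j)-(e_0,f_i)(f_i,f_j)$$
would have degree less than $d_j$, and a move would lower $\sum d_i$.

By (2.2), we have $p_{ik}\le p_{ij}+p_{jk}$ for distinct indices. Since $f_{i-1}$ and $f_{i+1}$ lie on the same side of $f_i$,
$$p_{i-1,i+1}<p_{i-1,i}+p_{i,i+1}.$$
So a step from $i$ to $j$ that skips at least one index satisfies $p_{ij}<p_{i,i+1}+\dots+p_{j-1,j}$. It follows that, in formula (0.2) for $\tau'$, the term with $k=n$ has larger degree than every other term. Thus
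$$\sum_ip_{i,i+1}=\deg\tau'=n,$$
and all $p_{i,i+1}$ equal $1$.

The condition on sides now gives $d_{i+1}<d_i+1$ for every $i$, so all the $d_i$ are equal. Then $d_i<d_j+p_{ij}$ for all $i\ne j$. By (2.2), all the $f_i$ with $i\ne j$ lie on the same side of $f_j$ as $e_0$. Hence $p_{i,j+1}<p_{ij}+1$ for $i<j<n$. By induction all $p_{ij}$ equal $1$, so $\varphi$ is affine.

*3. Affine maps.* A dominant affine map is bijective. So $\varphi$ permutes $P$, fixes its barycentre, and is linear. It preserves the top term $\pm\prod_i s_{i,i+1}$ of $\tau$. By unique factorization,
$$s'_{i,i+1}=c_i\,s_{\pi(i),\pi(i)+1}$$
for a permutation $\pi$. Evaluation on $P$ gives $c_i=\pm1$.

On $P$ we have $2s'_{i,i+2}=s'_{i,i+1}s'_{i+1,i+2}$. The left hand side is a combination of the characters $\varepsilon_k\varepsilon_l$. So the edges $\pi(i)$ and $\pi(i+1)$ of the $n$-gon share a vertex, and $\pi$ is dihedral.

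After composing with a dihedral symmetry and a sign change, $\varphi$ preserves $s_{12},\dots,s_{n-1,n}$. These functions separate the points of $P$. So $\varphi$ fixes $P$ pointwise and is the identity. Q.E.D.

## 3. Poisson maps of the space of Stokes matrices

### 3.1 Zeros of the bracket

At a point $a$ where all the brackets (0.1) vanish, let $\mathcal O_a$ be the ring of formal power series and $\mathfrak m_a$ its maximal ideal. Then $\{\mathfrak m_a^i,\mathfrak m_a^j\}\subset\mathfrak m_a^{i+j-1}$, and $\mathfrak g_a=\mathfrak m_a/\mathfrak m_a^2$ is a Lie algebra.

By Levi's theorem, applied successively to the quotients $\mathfrak m_a/\mathfrak m_a^k$, every semisimple subalgebra of $\mathfrak g_a$ lifts to $\mathfrak m_a$. In particular, if $\mathfrak g_a$ is semisimple, the bracket is linear in suitable formal coordinates (cf. [W]).

**Lemma 3.1:** *The zeros of (0.1) are $S=1$ and the points of $P$. The monodromy map is a local isomorphism at $V=0$, so $\mathfrak g_1\cong\mathfrak{so}(n)$. At a point $p\in P$:*

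* *if $n$ is odd, $\mathfrak g_p\cong\mathfrak{sp}(n-1)$;*
* *if $n$ is even, $\mathfrak g_p\cong\mathfrak{sp}(E)\ltimes(E\oplus\mathbb C)$, where $\dim E=n-2$ and $E\oplus\mathbb C$ is the Heisenberg algebra.*

*All these Lie algebras are perfect.*

**Proof:** At a zero, the three entries attached to any three indices satisfy $2z=xy$, $2x=yz$, $2y=zx$. So they all vanish, or they equal $\pm2$ and have product $8$. If one entry of $S-1$ is nonzero, it follows that all the $s_{ij}$ are nonzero, and $S\in P$. Conversely, (0.1) vanishes at $1$ and on $P$.

The quadratic terms of $\tau(S(V))=\mathrm{Tr}\,e^{2\pi iV}$ give $\sum(ds_{ij})^2=-4\pi^2\sum(dv_{ij})^2$. So the differential of the monodromy map at $0$ is invertible.

By a sign change, we may assume that all $s_{ij}=2$ at $p$. Take variables $y_1,\dots,y_n$ with $\{y_i,y_j\}=1$ for $i<j$. Substitution in the linear part of (0.1) shows that
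$$s_{ij}-2\mapsto-(y_i-y_j)^2$$
identifies $\mathfrak g_p$ with the quadratic forms in the differences $y_i-y_{i+1}$. The skew form on the span of these differences is nondegenerate for odd $n$, and has a one-dimensional kernel for even $n$. This gives the stated algebras. Q.E.D.

A polynomial Poisson map $\varphi:\mathcal S\to\mathcal S$ sends a zero $a$ to a zero $b$. The pullback $\varphi^*:\mathcal O_b\to\mathcal O_a$ induces a homomorphism $\varphi_1:\mathfrak g_b\to\mathfrak g_a$.

**Lemma 3.2:**

1. *If $\varphi_1=0$, then $\varphi$ is constant.*
2. *If $\varphi^*$ kills an element of $\mathfrak m_b\setminus\mathfrak m_b^2$, then $\varphi$ is not dominant. This happens whenever $\varphi_1$ kills a nonzero semisimple subalgebra.*
3. *Suppose that $a=b$, that $\mathfrak g_a$ is semisimple, and that $\varphi_1$ is invertible. In coordinates linearizing the bracket, $\varphi^*$ acts on the Casimirs as the linear substitution $\varphi_1$ does.*

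**Proof:** 1. We have $\mathfrak m_b=\{\mathfrak m_b,\mathfrak m_b\}+\mathfrak m_b^2$. So $\varphi^*\mathfrak m_b\subset\mathfrak m_a^k$ implies $\varphi^*\mathfrak m_b\subset\mathfrak m_a^{2k-1}$. Starting from $k=2$, we get $\varphi^*\mathfrak m_b=0$.

2\. Differentiating the relation shows that the Jacobian of $\varphi$ vanishes identically. The lift of a semisimple subalgebra is perfect. If it is mapped into $\mathfrak m_a^2$, it is therefore killed, as in part 1.

3\. After a linear substitution we may assume $\varphi_1=1$. Suppose that $\varphi^*x=x+c(x)+\dots$ for $x\in\mathfrak g_a$, with $c(x)$ homogeneous of degree $k\ge2$. Then $c$ is a $1$-cocycle. By Whitehead's lemma, $c=\{H,\cdot\}$ for some $H$ of degree $k$. Composing with $\exp(-\{H,\cdot\})$ removes this term. These exponentials fix every Casimir, so $\varphi^*$ fixes every Casimir to all orders. Q.E.D.

**Proposition 3.3:** *Let $\varphi:\mathcal S\to\mathcal S$ be a nonconstant polynomial Poisson map, assumed dominant if $n=4$. Then $\varphi\in\Gamma$.*

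**Proof:** There are three cases.

$\bullet$ *$\varphi(1)=1$.* By parts 1 and 2 of Lemma 3.2, $\varphi_1$ is an automorphism of $\mathfrak{so}(n)$. Apply part 3 in the coordinates $V$. If the automorphism comes from $O(n)$, it preserves the spectrum of $V$, so $\varphi$ preserves $\Delta$ and $\tau$.

The only other possibility is triality, for $n=8$. Then $\tau\circ\varphi$ is a half-spin character of $e^{2\pi iV}$. Conjugating $V$ by $\mathrm{diag}(-1,1,\dots,1)$ acts on $S$ as a sign change and exchanges the two half-spin characters. So both are polynomials in $S$. If $\pm\mu_j$ are the eigenvalues of $V$, their sum is $\prod_j2\cos\pi\mu_j$, whose square is $\Delta$. This contradicts the irreducibility of $\Delta$.

Thus $\varphi$ preserves $\Delta$ and $\tau$. Since $P$ is the set of zeros of the bracket at which $\Delta=0$, we have $\varphi(P)\subset P$. By Proposition 2.1, $\varphi\in\Gamma^\pm$. It preserves the sign of the bracket, so $\varphi\in\Gamma$.

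$\bullet$ *$\varphi(1)\in P$ and $n$ is odd.* All the $\mathfrak g_a$ are simple and have the same dimension. By Lemma 3.2, $\varphi$ is a local isomorphism at every zero.

Suppose that $\varphi(p)\in P$ for some $p\in P$. After a sign change, $\varphi(p)=p$. Every automorphism of $\mathfrak{sp}(n-1)$ is inner, so $\varphi$ preserves $\Delta$ by Lemma 3.2. This contradicts $\Delta(1)\ne0=\Delta(\varphi(1))$.

Hence $\varphi(P)=\{1\}$. But then $\varphi\circ\varphi$ is dominant, fixes $1$ and is not injective. This contradicts the first case.

$\bullet$ *$\varphi(1)=p\in P$ and $n$ is even.* Lift $\mathfrak l=\mathfrak{sp}(E)$ to $\mathfrak m_p$. The simply connected group $Sp(E)$ then acts on $\mathcal O_p$ and, through $\varphi^*$, on $\mathcal O_1$. The map $\varphi^*$ is equivariant. The action on $\mathfrak g_1=\mathfrak{so}(n)$ comes from an orthogonal representation on $\mathbb C^n$.

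The irreducible representations on which $-1\in Sp(E)$ acts nontrivially are symplectic and have dimension at least $n-2$. They occur in $\mathbb C^n$ with even multiplicity. So either they do not occur, or $n=4$ and they fill $\mathbb C^4$. In both cases $-1$ acts trivially on $\mathfrak g_1$, and hence on $\mathcal O_1$.

Lift a basis of $E\subset\mathfrak g_p$ to elements $w_i\in\mathfrak m_p$ on which $-1$ acts by $-1$. Then $\varphi^*w_i=0$. By Lemma 3.2, this excludes $n=4$.

It also shows that $\varphi_1$ kills the Heisenberg algebra. Since $\varphi$ is nonconstant, $\varphi_1$ is injective on $\mathfrak l$. For $n\ge8$, every nontrivial irreducible representation of $\mathfrak l$ other than $E$ has dimension at least $\binom{n-2}2-1>n$. So only $n=6$ remains.

For $n=6$, $\varphi^*$ kills $w_1,\dots,w_4$ and their brackets, and it is injective on $\mathbb C[[\mathfrak l]]$. Thus $\varphi$ has constant rank $10$ near $1$. Its local image $N$ is a Poisson submanifold formally isomorphic to $\mathfrak{sp}(4)^*$. The leaves in $N$ have dimension at most $8$, and the generic ones have codimension $7$ in $\mathcal S$.

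By [Bn], the symplectic leaves of $\mathcal S$ are the components of its transversal intersections with the congruence classes of matrices. So the bilinear form of a generic $S\in N$ has an isometry group of dimension $7$.

On the other hand, the congruence class of $S$ is determined by the conjugacy class of $S^{-1}S^T$ [HS]. So only finitely many leaves share a characteristic polynomial, and this polynomial depends on two parameters along $N$. At a generic point it therefore has four distinct roots $\lambda_1^{\pm1},\lambda_2^{\pm1}$. The isometry group then embeds in $GL_2\times GL_1$, or in the product of $GL_1\times GL_1$ with the isometry group of a nondegenerate binary form. Its dimension is at most $5$, a contradiction. Q.E.D.

### 3.2 The main theorem

**Theorem 3.4:** *Let $n\ge3$, and let $U$ be any diagonal matrix with distinct entries.*

1. *The monodromy map $\mathfrak{so}(n)\to\mathcal S$ is a surjective Poisson map, and every $S$ has a diagonalizable preimage. The map $\mathfrak k\to\mathcal S_+$ is surjective for every semisimple Lie algebra and every regular element of $\mathfrak t$.*
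2. *If $S^{-1}S^T$ is diagonalizable, $S$ has a preimage whose eigenvalues $\mu_j$ satisfy*
$$(\operatorname{Re}\mu_1,\dots,\operatorname{Re}\mu_n)\in\operatorname{conv}\Bigl\{\text{permutations of }\bigl(\tfrac{n-1}2,\tfrac{n-3}2,\dots,-\tfrac{n-1}2\bigr)\Bigr\}.$$
*For no $U$ can this polytope be replaced by a smaller convex set invariant under permutations.*
3. *A polynomial automorphism of $\mathcal S$ preserves $\det(S+S^T)$ and $\mathrm{Tr}\,S^{-1}S^T$ if and only if it belongs to $\Gamma^\pm$. In particular, such an automorphism preserves the bracket up to sign.*
4. *For $n\ne4$, the nonconstant polynomial Poisson maps $\mathcal S\to\mathcal S$ are exactly the elements of $\Gamma$. For $n=4$, the same holds for dominant maps.*

**Proof:** 1. Surjectivity is Corollary 1.4. The Poisson property is the result of [U, Bo1].

2\. Apply Corollary 1.4 and Proposition 1.5 to $\mathfrak{sl}(n)$.

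3\. By Lemma 2.2, $P$ is the set where $\Delta$ vanishes to order $n-1$. An automorphism preserving $\Delta$ therefore permutes $P$, and Proposition 2.1 applies. The converse was noted in Section 0.1.

4\. This is Proposition 3.3, together with the invariance of (0.1) under $\Gamma$. Q.E.D.

**Example 1.** $n=3$. Diagonalizability is needed in part 2. Take
$$U=\begin{pmatrix}1&1&0\\1&-2&1\\0&1&1\end{pmatrix},\qquad V=\tfrac32\rho,\qquad\rho=\mathrm{diag}(1,0,-1).$$
For the form $2x_1x_3+x_2^2$, the matrix $V$ is skewsymmetric and $U$ is symmetric with distinct eigenvalues. So this is an operator $\Lambda$ written in another basis. Let $S$ be its Stokes matrix.

The function $X=z^{-\rho}Y_R$ solves a system with coefficient
$$\frac Tz+\mathrm{diag}(1,-2,1)+O(z),\qquad T=\begin{pmatrix}1/2&1&0\\0&0&1\\0&0&-1/2\end{pmatrix}.$$
The right eigenvector of $T$ for $-\frac12$ is $(2,-2,1)^T$, and the left eigenvector for $\frac12$ is $(1,2,2)$. Their pairing through $\mathrm{diag}(1,-2,1)$ is $12\ne0$. So a logarithm appears, and the monodromy has a Jordan block with eigenvalue $-1$.

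Any preimage $\widehat V$ of $S$ has spectrum $\{0,\pm\mu\}$ with $\mu\in\frac12+\mathbb Z$. Suppose that $\mu=\frac12$, and put $g=\widehat Y_RY_R^{-1}$. By comparison of residues, a pole of the gauge transformation $gz^\rho=\widehat Y_RX^{-1}$ at $0$ would be simple. It would carry the solution of exponent $\frac12$ to a solution of exponent $-\frac12$ without logarithm. The monodromy would then be diagonalizable.

So $gz^\rho$ is holomorphic at $0$, and the last column of $g$ tends to $0$ there. This is impossible for a nonzero polynomial in $1/z$. Every preimage of $S$ therefore has $|\mu|\ge\frac32$, which exceeds the bound $1$ of part 2.

**Example 2.** $n=4$. Dominance is needed in part 4. With $x=s_{12}$, $y=s_{13}$, $z=s_{23}$, substitution in (0.1) shows that
$$S\longmapsto\begin{pmatrix}1&x&y&z\\0&1&z&xz-y\\0&0&1&x\\0&0&0&1\end{pmatrix}$$
is a Poisson map. Its image has dimension $3$.
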